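\documentclass{amsart}
\usepackage{amssymb}
\title[Mimachi's solution of the QKZ equation]
{A short proof for Mimachi's solution of the quantum
Knizhnik--Zamolodchikov equation of type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\hb}{\overline{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\begin{abstract}
We give a short proof of Mimachi's theorem that a restricted
$q$-Jordan--Pochhammer integral solves the quantum
Knizhnik--Zamolodchikov equation of type $C_n$. The integrands are
written as products over the tails of one infinite periodic word.
Every $R$-matrix in the equation then interchanges neighbouring
letters, and the theorem follows from one change of variable and two
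identities between linear polynomials.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns Cherednik's quantum Knizhnik--Zamolodchikov (QKZ)
equation \cite{C} for the root system $C_n$. Mimachi
\cite[Theorem 3.2]{Mi2} solved it, for the parameter
$u=-\lambda\ep_1$ and equal Hecke parameters, by a one-dimensional
integral. Our purpose is to give a simpler proof of that theorem.

Solutions of type $A$ by $q$-Jordan--Pochhammer integrals are found in
\cite{Ma} and \cite{Mi1}. For type $C$, a rational analogue of
Mimachi's formula is given in \cite{T}, and integral solutions with
values in tensor products of Verma modules are given in \cite{RSV}.
The correspondences of \cite{KT}, \cite{St} and \cite{SV} produce
solutions from eigenfunctions of the Cherednik--Dunkl operators; to
apply them to a given integral, one must first show that it is such an
eigenfunction. The only proof of Mimachi's theorem that we know in the
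literature is the original one. It establishes, in six lemmas, a
relation for each simple affine reflection, with separate treatments of
$s_0$, $s_n$ and the other $s_i$. The equation is then deduced by
calculations in the affine Weyl group, using the covariance and
unitarity of the $R$-matrices, and by a further calculation with
integrals for the half-step shift.

Our starting point is that the $2n$ integrands have the common form
\[
\frac{x^\lambda\,dx}{x-z_k}\prod_{j>k}\frac{x-tz_j}{x-z_j}\,,
\qquad z_{j+2n}=qz_j\,.
\]
The sequence $(z_j)_{j\in\mathbb Z}$ has no ends, so $s_0$ plays no
special role. A single exchange rule covers all the roots in the
equation, whether short or long, finite or affine. The factors of the
equation can therefore be applied one after another, just as they are
written. We need no reduced expressions, no relations among the
$R$-matrices, and no action of the Weyl group on the integrals.

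Several ingredients are known. The derivation of QKZ equations from
exchange and cyclicity relations goes back to the theory of form
factors \cite{Sm}; see also \cite{KT}. The picture of a particle
reflected at the two ends of a segment is Cherednik's \cite{C}, and
periodic sequences with mirror symmetry are a standard model of the
affine Weyl group of type $C$ \cite{EE}. Our identities
\eqref{eq:linear} are (4.4) and (4.5) of \cite{Mi2} with denominators
cleared. The substitution $x\mapsto q^{\pm1/2}x$ and the pairing
argument in Lemma \ref{lem:R} also come from that paper. What we add is
the expression of the integrands by tails, and the resulting uniform
argument. The proof relies on no result of these references.

We fix $0<q<1$ and $t>0$. (The value $q=0$ is nominally allowed in
\cite{Mi2}, but the shift operators are not defined there.)

\section{QKZ equation of type $C_n$}
We recall the equation in the form used in \cite{Mi2}, which follows
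Cherednik \cite{C} and Kato \cite{K}.

Let $\ep_1,\dots,\ep_n$ be the standard orthonormal basis of
$E=\mathbb R^n$. The positive roots of type $C_n$ are
$\ep_i\pm\ep_j$ $(i<j)$ and $2\ep_i$. For a root $\alpha$, put
$\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$ and let $s_\alpha$ be
the corresponding reflection in the Weyl group $W$. Set
\[
\varpi=\tfrac12(\ep_1+\dots+\ep_n),\qquad
P^\vee=\mathbb Z^n+\mathbb Z\varpi .
\]
We adjoin to $E$ a vector $\delta$ orthogonal to $E$. The affine roots
are the vectors $\alpha+m\delta$ with $\alpha$ a root and
$m\in\mathbb Z$. We write $e^{\ep_i}=y_i$ and $e^{p\delta}=q^p$.

The unknown is a vector $F=\sum_{w\in W}f_wh_w$, where the $h_w$ form a
free basis and the $f_w$ are functions of $y=(y_1,\dots,y_n)$. Fix
$u\in E$. For $\mu\in P^\vee$ the translation operator is given by
\begin{equation}\label{eq:r}
r_{\tau(\mu)}^{-1}\bigl(f(y)h_w\bigr)
=q^{-\langle\mu,wu\rangle}f(q^\mu y)\,h_w,\qquad
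q^\mu y=(q^{\mu_1}y_1,\dots,q^{\mu_n}y_n).
\end{equation}
The $R$-matrix of an affine root $\beta=\alpha+m\delta$ is linear over
functions of $y$, and
\begin{equation}\label{eq:R}
R_\beta h_w=
\begin{cases}
a_\beta h_w+q^{m\langle\alpha^\vee,wu\rangle}\,b_\beta h_{s_\alpha w},
& w^{-1}\alpha>0,\\[2pt]
c_\beta h_w+q^{m\langle\alpha^\vee,wu\rangle}\,d_\beta h_{s_\alpha w},
& w^{-1}\alpha<0,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:abcd}
(a_\beta,b_\beta,c_\beta,d_\beta)=\frac{1}{1-te^\beta}
\bigl(1-e^\beta,\ 1-t,\ t(1-e^\beta),\ (1-t)e^\beta\bigr).
\end{equation}
In general the short and the long roots carry separate parameters $t_1$
and $t_2$; the theorem concerns the case $t_1=t_2=t$ written here.
Observe that $a_\beta+d_\beta=b_\beta+c_\beta=1$.

\begin{df}
The QKZ equation of type $C_n$ with parameter $u$ consists of the $n+1$
equations
\[
r_{\tau(\mu)}^{-1}F=R_{\tau(\mu)}F,\qquad
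\mu=\ep_1,\dots,\ep_n,\varpi,
\]
where
\begin{align*}
R_{\tau(\ep_i)}={}&
(R_{\ep_i-\ep_{i-1}+\delta}\cdots R_{\ep_i-\ep_1+\delta})\,
R_{2\ep_i+\delta}\\
&\times(R_{\ep_1+\ep_i}\cdots R_{\ep_{i-1}+\ep_i}
R_{\ep_i+\ep_{i+1}}\cdots R_{\ep_i+\ep_n})\\
&\times R_{2\ep_i}\,(R_{\ep_i-\ep_n}\cdots R_{\ep_i-\ep_{i+1}}),\\[3pt]
R_{\tau(\varpi)}={}&S_1S_2\cdots S_n,\qquad
S_k=R_{2\ep_k}R_{\ep_k+\ep_{k+1}}\cdots R_{\ep_k+\ep_n}.
\end{align*}
\end{df}

From now on $u=-\lambda\ep_1$ with $\lambda>0$.

\section{Integrals and main result}
With $(a)_\infty=\prod_{s\ge0}(1-aq^s)$, let
\[
\Phi=x^\lambda\prod_{j=1}^n
\frac{(ty_j/x)_\infty\,(ty_j^{-1}/x)_\infty}
{(y_j/x)_\infty\,(y_j^{-1}/x)_\infty}\,\frac{dx}{x}.
\]
List the orbit $W\ep_1$ in the order
\begin{equation}\label{eq:std}
(v_1,\dots,v_{2n})=(\ep_1,\dots,\ep_n,-\ep_n,\dots,-\ep_1),
\end{equation}
and put
\[
z_k=e^{-v_k},\qquad
\varphi_k=\frac{x}{x-tz_k}\prod_{j=1}^{k-1}\frac{x-z_j}{x-tz_j},\qquad
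\hb_{v_k}=\sum_{w\ep_1=v_k}h_w .
\]
In \cite{Mi2} the last two are denoted by $\varphi_{w_k}$ and
$\hb_{w_k}$, where $w_k\ep_1=v_k$. Mimachi's vector is
\begin{equation}\label{eq:Psi}
\Psi=\sum_{k=1}^{2n}\Bigl(\int_\cC\varphi_k\Phi\Bigr)\hb_{v_k}.
\end{equation}

As in \cite{Mi2}, the cycle $\cC$ is arbitrary and enters only through
the rules for calculating with $\int_\cC$. We use the following three.
\begin{enumerate}
\item[(C1)] The integral is linear over the rational functions of $y$.
\item[(C2)] It commutes with the shifts $y\mapsto q^\mu y$,
$\mu\in P^\vee$.
\item[(C3)] It is unchanged by the substitutions
$x\mapsto q^{\pm1/2}x$ in the integrand.
\end{enumerate}
All three are used in \cite{Mi2}; for (C2) and (C3) see (3.5), (3.6)
and the lines following them there. Concrete cycles are given in
Section \ref{sec:cycles}.

We now attach a vector like $\Psi$ to other sequences than
\eqref{eq:std}. A \emph{letter} is a vector $v=\bar v+p\delta$ with
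$\bar v\in\{\pm\ep_1,\dots,\pm\ep_n\}$ and $p\in\frac12\mathbb Z$. For
such a letter put
\[
\hb_v=q^{p\lambda}\sum_{w\ep_1=\bar v}h_w .
\]
A \emph{word} is a sequence $\bv=(v_k)_{k\in\mathbb Z}$ of letters such
that
\[
v_{k+2n}=v_k-\delta,
\]
the vectors $\bar v_1,\dots,\bar v_{2n}$ are distinct, and the
coefficients of $\delta$ are all congruent modulo $\mathbb Z$. Writing
again $z_k=e^{-v_k}$, we define
\begin{gather}
\omega_k(\bv)=\frac{x^\lambda\,dx}{x-z_k}
\prod_{j>k}\frac{x-tz_j}{x-z_j},\label{eq:omega}\\
[\bv]=[v_1,\dots,v_{2n}]
=\sum_{k=1}^{2n}\Bigl(\int_\cC\omega_k(\bv)\Bigr)\hb_{v_k}.
\label{eq:bracket}
\end{gather}
Since $z_{j+2n}=qz_j$, the product converges absolutely. Moreover
$\omega_k(\bv)$ is a rational function times $\Phi$, or times the image
of $\Phi$ under $x\mapsto q^{1/2}x$, so no new kind of integral is
involved.

For the word determined by \eqref{eq:std} we have
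\[
\Phi=x^\lambda\prod_{j\ge1}\frac{x-tz_j}{x-z_j}\,\frac{dx}{x},
\]
and cancellation gives $\varphi_k\Phi=\omega_k(\bv)$ for
$1\le k\le 2n$. Thus
\begin{equation}\label{eq:Psiword}
\Psi=[\ep_1,\dots,\ep_n,-\ep_n,\dots,-\ep_1].
\end{equation}

The next proposition contains all the calculations that we need. Its
proof is given in Section \ref{sec:proof}.

\begin{prop}\label{prop}
Let $\bv$ be a word.
\begin{enumerate}
\item[(a)] For $\mu\in P^\vee$, the operator $r_{\tau(\mu)}^{-1}$ acts
on $[\bv]$ by replacing each letter $v$ with
$v+\langle\mu,v\rangle\delta$.
\item[(b)] The vector $[\bv]$ does not change if $\delta/2$ is added to
every letter, or if $(v_k)$ is replaced with $(v_{k+1})$.
\item[(c)] Let $\beta=\alpha+m\delta$ be an affine root. Suppose that
the letters of $\bv$ not orthogonal to $\alpha$ fall into pairs of
neighbours $(v_k,v_{k+1})$ with $v_k-v_{k+1}=\beta$. Then
$R_\beta[\bv]=[\bv']$, where $\bv'$ is obtained by interchanging the
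two letters of every pair.
\end{enumerate}
\end{prop}

From it we read off Mimachi's theorem.

\begin{thm}\label{thm}
The vector $\Psi$ of \eqref{eq:Psi} solves the QKZ equation of type
$C_n$ for $u=-\lambda\ep_1$ $(\lambda>0)$ and $t_1=t_2=t$. That is,
\begin{align}
r_{\tau(\ep_i)}^{-1}\Psi&=R_{\tau(\ep_i)}\Psi,\qquad 1\le i\le n,
\label{eq:main1}\\
r_{\tau(\varpi)}^{-1}\Psi&=R_{\tau(\varpi)}\Psi.\label{eq:main2}
\end{align}
\end{thm}

\begin{proof}
Abbreviate $\{v_1,\dots,v_n\}=[v_1,\dots,v_n,-v_n,\dots,-v_1]$, so that
$\Psi=\{\ep_1,\dots,\ep_n\}$. The underlying word is
\[
\dots,\ \delta-v_1,\ v_1,\ \dots,\ v_n,\ -v_n,\ \dots,\ -v_1,\
v_1-\delta,\ \dots
\]
Proposition \ref{prop}(c) therefore gives three moves:
\begin{equation}\label{eq:moves}
\begin{aligned}
R_{v_j-v_{j+1}}\{\dots,v_j,v_{j+1},\dots\}
&=\{\dots,v_{j+1},v_j,\dots\},\\
R_{2v_n}\{v_1,\dots,v_{n-1},v_n\}&=\{v_1,\dots,v_{n-1},-v_n\},\\
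R_{\delta-2v_1}\{v_1,v_2,\dots,v_n\}&=\{\delta-v_1,v_2,\dots,v_n\}.
\end{aligned}
\end{equation}
Up to periodicity, the pairs are $(v_j,v_{j+1})$ and $(-v_{j+1},-v_j)$
in the first move, $(v_n,-v_n)$ in the second, and $(\delta-v_1,v_1)$
in the third.

Apply the factors of $R_{\tau(\ep_i)}$ to $\Psi$, starting from the
right. Let $A$ stand for $\ep_1,\dots,\ep_{i-1}$ and $B$ for
$\ep_{i+1},\dots,\ep_n$. Each factor is one of the moves
\eqref{eq:moves}, and the five groups of factors act as follows:
\begin{alignat*}{2}
\Psi=\{A,\ep_i,B\}&\longmapsto\{A,B,\ep_i\}
&\quad&\text{by }R_{\ep_i-\ep_j},\ j=i+1,\dots,n,\\
&\longmapsto\{A,B,-\ep_i\}&&\text{by }R_{2\ep_i},\\
&\longmapsto\{-\ep_i,A,B\}
&&\text{by }R_{\ep_j+\ep_i},\ j=n,\dots,1,\ j\ne i,\\
&\longmapsto\{\ep_i+\delta,A,B\}&&\text{by }R_{2\ep_i+\delta},\\
&\longmapsto\{A,\ep_i+\delta,B\}
&&\text{by }R_{\ep_i+\delta-\ep_j},\ j=1,\dots,i-1.
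\end{alignat*}
By (a), the last vector is $r_{\tau(\ep_i)}^{-1}\Psi$. This proves
\eqref{eq:main1}.

In the same way $S_k$ carries $\ep_k$ past $-\ep_n,\dots,-\ep_{k+1}$
and then changes its sign:
\[
S_k\{\ep_1,\dots,\ep_k,-\ep_n,\dots,-\ep_{k+1}\}
=\{\ep_1,\dots,\ep_{k-1},-\ep_n,\dots,-\ep_k\}.
\]
Use this for $k=n,\dots,1$. Then, by (b), shift the word by $n$ places
and add $\delta/2$ to every letter:
\begin{align*}
R_{\tau(\varpi)}\Psi
&=[-\ep_n,\dots,-\ep_1,\ep_1,\dots,\ep_n]\\
&=[\ep_1,\dots,\ep_n,-\ep_n-\delta,\dots,-\ep_1-\delta]\\
&=\{\ep_1+\delta/2,\dots,\ep_n+\delta/2\}.
\end{align*}
By (a), this is $r_{\tau(\varpi)}^{-1}\Psi$, which proves
\eqref{eq:main2}.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:proof}
We begin with the action of $R_\beta$ on the vectors $\hb_v$.

\begin{lem}\label{lem:R}
Let $\beta=\alpha+m\delta$ be an affine root. If the letter $v$ is
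orthogonal to $\alpha$, then $R_\beta\hb_v=\hb_v$. If $v,v'$ are
letters with $v-v'=\beta$, then
\[
R_\beta\hb_v=a_\beta\hb_v+b_\beta\hb_{v'},\qquad
R_\beta\hb_{v'}=d_\beta\hb_v+c_\beta\hb_{v'}.
\]
\end{lem}

\begin{proof}
If $w\ep_1=\bar v$, then $wu=-\lambda\bar v$, so the power of $q$ in
\eqref{eq:R} is $q^{-m\lambda\langle\alpha^\vee,v\rangle}$.

In the first case this power is $1$, and the elements $w$ with
$w\ep_1=\bar v$ come in pairs $w,s_\alpha w$ with $w^{-1}\alpha>0$.
Each sum $h_w+h_{s_\alpha w}$ is fixed by $R_\beta$, because
$a_\beta+d_\beta=b_\beta+c_\beta=1$.

In the second case $\alpha=\bar v-\bar v'$ is a difference of unit
vectors. Hence $s_\alpha$ interchanges $\bar v$ and $\bar v'$, and
$\langle\alpha^\vee,v\rangle=1=-\langle\alpha^\vee,v'\rangle$. A root
with nonzero $\ep_1$-coordinate has the sign of that coordinate, and
$\langle w^{-1}\alpha,\ep_1\rangle=\langle\alpha,w\ep_1\rangle$. So the
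first line of \eqref{eq:R} applies to every term of $\hb_v$, with the
power $q^{-m\lambda}$, and the second line to every term of $\hb_{v'}$,
with the power $q^{m\lambda}$. These powers convert the prefactors
$q^{p\lambda}$ of $\hb_v$ and $q^{(p-m)\lambda}$ of $\hb_{v'}$ into
each other.
\end{proof}

For every $k\in\mathbb Z$ put
$I_k(\bv)=\bigl(\int_\cC\omega_k(\bv)\bigr)\hb_{v_k}$, so that
$[\bv]=\sum_{k=1}^{2n}I_k(\bv)$.

\medskip
(a) By \eqref{eq:r}, the operator $r_{\tau(\mu)}^{-1}$ multiplies
$e^{-v}$ by $q^{-\langle\mu,v\rangle}$ and $\hb_v$ by
$q^{\lambda\langle\mu,v\rangle}$. Replacing $v$ with
$v+\langle\mu,v\rangle\delta$ has the same effect. The assertion
follows by (C2).

\medskip
(b) Adding $\delta/2$ to every letter multiplies each $z_j$ by
$q^{-1/2}$ and $\hb_{v_k}$ by $q^{\lambda/2}$. The form
\eqref{eq:omega} is homogeneous of degree $\lambda$ in $x$ and the
$z_j$ together, so by (C3) its integral is multiplied by
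$q^{-\lambda/2}$. Thus each $I_k$ is unchanged. Since
$v_{j+2n}=v_j-\delta$ for all $j$, it follows that
$I_{k+2n}(\bv)=I_k(\bv)$. Hence $[\bv]$ is the sum of the $I_k(\bv)$
over any $2n$ consecutive indices, which is the second assertion.

\medskip
(c) A pair begins at $k$ exactly when $\langle\alpha,v_k\rangle>0$. So
the pairs repeat with period $2n$, and $\bv'$ is a word. By (b) we may
compute $[\bv]$ and $[\bv']$ over $2n$ consecutive indices which split
no pair. Note that the product over $j>l$ in \eqref{eq:omega} is the
same for $\bv$ and $\bv'$ whenever no pair begins at $l$, since its
factors are only permuted.

If $v_k$ belongs to no pair, then $\omega_k(\bv')=\omega_k(\bv)$, and
Lemma \ref{lem:R} gives $R_\beta I_k(\bv)=I_k(\bv')$.

Now let $(v_k,v_{k+1})=(v,v')$ be a pair. Put $z=e^{-v}$, $z'=e^{-v'}$
and
\[
\sigma=\frac{x^\lambda\,dx}{(x-z)(x-z')}
\prod_{j>k+1}\frac{x-tz_j}{x-z_j}.
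\]
This form is the same for $\bv$ and $\bv'$, and by \eqref{eq:omega}
\begin{align*}
I_k(\bv)+I_{k+1}(\bv)
&=\int_\cC\bigl((x-tz')\hb_v+(x-z)\hb_{v'}\bigr)\sigma,\\
I_k(\bv')+I_{k+1}(\bv')
&=\int_\cC\bigl((x-tz)\hb_{v'}+(x-z')\hb_v\bigr)\sigma.
\end{align*}
By Lemma \ref{lem:R} and (C1), $R_\beta$ sends the first line to the
second provided that
\begin{equation}\label{eq:linear}
\begin{aligned}
a_\beta(x-tz')+d_\beta(x-z)&=x-z',\\
b_\beta(x-tz')+c_\beta(x-z)&=x-tz.
\end{aligned}
\end{equation}
In each identity both sides are monic of degree one in $x$. They agree
at $x=z$, because $e^\beta=z'/z$ and \eqref{eq:abcd} give
$a_\beta(z-tz')=z-z'$ and $b_\beta(z-tz')=z-tz$. So \eqref{eq:linear}
holds, and summing over the period gives $R_\beta[\bv]=[\bv']$.
\qed

\section{Cycles}\label{sec:cycles}
The rules (C1)--(C3) were applied only to linear combinations of the
forms $\omega_k(\bv)$, with coefficients rational in $y$. We check them
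on these forms for the usual cycles. This section is not needed for the
proof of Theorem \ref{thm}.

First let $\lambda$ be a positive integer and let $\cC$ be a large
circle enclosing all the poles. The integral is $2\pi\sqrt{-1}$ times
the coefficient of $dx/x$ in the expansion at $x=\infty$, and the three
rules are evident. This is the cycle which gives the Macdonald
polynomial $P_{(\lambda,0,\dots,0)}$ in \cite[Section 5]{Mi2}.

Next let $\lambda>0$ be arbitrary, let $\zeta$ be one of
$y_1^{\pm1},\dots,y_n^{\pm1}$, and for generic $y$ set
\[
\int_{\cC_\zeta}\omega=2\pi\sqrt{-1}\sum_{p\in\frac12\mathbb Z}
\operatorname*{Res}_{x=q^p\zeta}\omega .
\]
Here $(q^p\zeta)^\lambda=q^{p\lambda}\zeta^\lambda$, and the result is
regarded as a function of the $\log y_j$. The poles of
$\omega=\omega_k(\bv)$ which contribute are simple and lie in a single
progression $q^{p_0}\zeta,q^{p_0+1}\zeta,\dots$. By \eqref{eq:omega},
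\[
\frac{\omega|_{x\mapsto qx}}{\omega}
=q^\lambda\,\frac{x-z_k}{x-q^{-1}z_k}
\prod_{j=k-2n+1}^{k}\frac{x-tz_j}{x-z_j}
\ \longrightarrow\ q^{\lambda+1}t^{2n}\qquad(x\to0).
\]
Hence the series converges absolutely if $q^{\lambda+1}t^{2n}<1$, in
particular for all $0<t\le1$. Rule (C1) is clear, and (C2) and (C3)
amount to translating the index $p$. When $t$ is a positive integral
power of $q$, these are the cycles $C_i^{(\pm)}$ of \cite{Mi3}.

\section{Final comment}
The group $W$ permutes the cycles $\cC_\zeta$ instead of fixing them.
This causes no difficulty above, because $W$ never acts on an integral.
Suppose, however, that $\int_\cC$ does commute with $W$, as it does for
the large circle. Then the operator $r_w$, defined by
$r_w(fh_{w'})=w(f)h_{ww'}$, acts on $[\bv]$ by applying $w$ to each
letter. The moves \eqref{eq:moves} for $\Psi=\{\ep_1,\dots,\ep_n\}$
become
\[
R_\alpha\Psi=r_{s_\alpha}\Psi\quad(\alpha\text{ a simple root}),\qquad
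R_{\delta-2\ep_1}\Psi=r_{\tau(\ep_1)}r_{s_{2\ep_1}}\Psi .
\]
These are the $n+1$ relations of \cite[Proposition 3.1]{Mi2}, which are
thus special cases of the one exchange rule in
Proposition \ref{prop}(c).

\end{document}
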